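\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{All algebraic and elliptic solutions of the associated Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hone obtained solutions of the associated Camassa-Holm (ACH) equation from tau-functions of the KdV hierarchy, found others in terms of the third Painlev\'e equation (PIII), and conjectured a form for the elliptic solutions. We prove converses to these constructions. A holomorphic solution which tends to a constant $h\neq0$ in two arbitrarily thin sectors about the directions $\pm ih$ comes from a KdV tau-function. So does every elliptic or trigonometric solution, and it follows that the conjectured ansatz is both correct and complete. A solution with a convergent Puiseux expansion at $x=\infty$ is either an Adler-Moser rational solution or an algebraic PIII solution. In particular, these two families contain all algebraic solutions of the ACH equation.
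\end{abstract}

\section{Introduction}

The Fuchssteiner-Fokas-Camassa-Holm equation \cite{ch,ff},
\begin{equation}
u_T=2f_Xu+fu_X,\qquad u=\tfrac12f_{XX}-2f,
\end{equation}
is often studied in the variables $p=\sqrt u$, $dx=p\,dX+pf\,dT$, $t=T$. It then becomes Schiff's associated Camassa-Holm (ACH) equation \cite{schiff},
\begin{equation}
p_t=p^2f_x,\qquad f=\frac p4(\log p)_{xt}-\frac{p^2}2,
\label{ach}
\end{equation}
or equivalently
\begin{equation}
U_t=-2p_x,\qquad U=-\frac{p_{xx}}{2p}+\frac{p_x^2}{4p^2}-\frac1{p^2}.
\label{achU}
\end{equation}
The main result of Hone \cite{hone} is that a tau-function of the KdV hierarchy on a zero background yields, formally, the solution
\begin{equation}
p=h-(\log\tau)_{xt},\quad t_1=\tilde t_1+x-h^3t,\quad
t_{2j+1}=\tilde t_{2j+1}-h^{2j+3}t\quad(j\ge1).
\label{hone}
\end{equation}
This gives solitons, and rational solutions when $\tau$ is an Adler-Moser polynomial \cite{am}. The same paper proposes a pole ansatz for elliptic solutions, and derives the reduction
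\begin{equation}
p=(2t)^{-1/2}w(z),\quad z=(2t)^{1/2}x,\quad
w''=\frac{(w')^2}{w}-\frac{w'}z+\frac{2w^2+\beta}z-\frac4w
\label{piii}
\end{equation}
to a case of PIII. For $\beta\in4\mathbb Z$ this ODE has a solution $w_\beta\sim(2z)^{1/3}$ which is rational in $z^{1/3}$.

Later work has added positons and negatons \cite{ivanov}, and quasi-periodic solutions of the negative KdV flows \cite{chen,qf}. The algebraic solutions of the ODE in (\ref{piii}) are classified in \cite{okso} and studied further in \cite{bh,bm,hh}. For the KdV and KP equations there are also theorems which determine all rational or elliptic solutions \cite{amm,guw,gw,ks}. We know of no such theorem for ACH, and there is an obstacle to copying the proofs. The lines $x=\mathrm{const}$ are characteristics of (\ref{ach}). Along them $U$ may have poles of arbitrary strength and $p$ may branch, as the solution $p=(x/t)^{1/3}$ does, so local singularity analysis is not enough.

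Here we show that the known constructions are exhaustive in three settings: on a constant background in a thin double sector (Theorem 1), for elliptic and trigonometric solutions (Theorem 2), and for solutions with a convergent Puiseux expansion at infinity (Theorem 3). The last hypothesis concerns only a neighbourhood of $x=\infty$, and imposes no symmetry and no condition on the dependence on $t$ beyond analyticity. Nevertheless it forces $p$ to be one of Hone's rational solutions or one of the solutions $w_\beta$. All three proofs exploit the pole in the time part of the Lax pair, which forces eigenfunctions defined in different regions to coincide.

Section two sets up the linear problem and the lemmas we need. Section three extends (\ref{hone}) to finite-gap backgrounds and proves Theorems 1 and 2. In the fourth section we prove Theorem 3 and settle the conjecture on elliptic solutions.

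\section{Basic properties of the ACH equation}

All variables are complex, and $t$ lies in a disc $D$ with centre $t_0$. Since our conclusions persist under analytic continuation, we may replace $D$ by any smaller disc.

\subsection{Lax pair and Riccati equations}

The ACH equation is the compatibility condition of the pair \cite{hone}
\begin{equation}
\phi_{xx}+U\phi=E\phi,\qquad E\phi_t=p\phi_x-\tfrac12p_x\phi .
\label{lax}
\end{equation}
We write $\sigma=\phi_x/\phi$ and $s=p\sigma-\frac12p_x$. Then
\begin{equation}
ps_x=1-s^2+Ep^2,\qquad Es_t=1-s^2+E\Big(\frac{p_t}p\,s-2f\Big),
\label{ric}
\end{equation}
which are, up to scaling, the Riccati equations of Schiff's B\"acklund transformation. At $E=0$ the Schr\"odinger equation has the solutions $\sqrt p\,e^{\pm X}$, where $X=\int dx/p$, and these give $s=\pm1$.

Put $J=\partial_x^3+4U\partial_x+2U_x$. Products $F$ of solutions of (\ref{lax}) span the solutions of the compatible system
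\begin{equation}
JF=4EF_x,\qquad EF_t=pF_x-p_xF .
\label{sq}
\end{equation}
The first equation makes
\[
I[F]=\tfrac14F_x^2-\tfrac12FF_{xx}+(E-U)F^2
\]
independent of $x$, and the two together make it independent of $t$. At $E=0$ we have $Jp=0$ and $I[p]=1$. If $s,\tilde s$ are distinct solutions of the first equation in (\ref{ric}), then $F=2p/(s-\tilde s)$ satisfies $JF=4EF_x$ and $I[F]=1$.

\medskip\noindent{\bf Lemma 1.} {\it The second equation in (\ref{ric}) has exactly two formal power series solutions, $s^\pm=\pm1+\sum_{k\ge1}s_k^\pm E^k$. Their coefficients are polynomials in $p_t/p$, $f$ and the $t$-derivatives of these. Both series also satisfy the first equation in (\ref{ric}).}

\medskip\noindent{\it Proof.} The constant term must be $\pm1$, and the terms in $E^k$ then determine $s_k^\pm$ recursively. By compatibility, $\Delta=s_x-(1-s^2)/p-Ep$ satisfies $E\Delta_t=(-2s+Ep_t/p)\Delta$. Comparing the lowest powers of $E$ gives $\Delta=0$. $\Box$

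\medskip
We thus obtain a formal series
\begin{equation}
\hat F=\frac{2p}{s^+-s^-}=\sum_{k\ge0}F_kE^k,\qquad F_0=p,\qquad JF_k=4F_{k-1,x},
\label{neg}
\end{equation}
in which each $F_k/p$ is a polynomial of the kind described in the lemma. There is also a sectorial form of uniqueness.

\medskip\noindent{\bf Lemma 2.} {\it Let $s,\tilde s$ solve (\ref{ric}). Suppose that, at some $x$ where $p$ is holomorphic and non-zero, both are holomorphic for small $E$ in a sector of opening greater than $\pi$, and tend to the same limit $\pm1$ as $E\to0$, uniformly for $|t-t_0|\le\delta$. Then $s=\tilde s$.}

\medskip\noindent{\it Proof.} The difference $\Delta=s-\tilde s$ satisfies $E\Delta_t=(-s-\tilde s+Ep_t/p)\Delta$, and for small $E$ the bracket is within distance 1 of $\mp2$. Integrating from $t_0\mp\delta E/|E|$ to $t_0$ gives $|\Delta(t_0)|\le e^{-\delta/|E|}$. By the Phragm\'en-Lindel\"of principle, a holomorphic function with this bound in a sector of opening greater than $\pi$ is zero. Uniqueness for the ODEs (\ref{ric}) extends the equality to all $x,t$. $\Box$

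\subsection{Recessive solutions}

Call a solution of the Schr\"odinger equation, holomorphic in $t$, {\it recessive} along a path to infinity if $\phi$ and $\phi_x$ decay exponentially in $|x|$, locally uniformly in $t$. Two such solutions have zero Wronskian, so they are proportional. On the paths used below, $U$, $p$ and their derivatives grow at most polynomially. Then $E\phi_t-p\phi_x+\frac12p_x\phi$ is again a recessive solution, and hence a multiple of $\phi$. It follows that {\it the function $s$ of a recessive solution satisfies both equations (\ref{ric})}.

We construct recessive solutions by the standard Liouville-Green method \cite{olver}, in the following form.

\medskip\noindent{\bf Lemma 3.} {\it Let $\xi$ run along a path of infinite length with $\Re d\xi\ge\kappa|d\xi|$, where $0<\kappa\le1$. If $|\varepsilon_1|,|\varepsilon_2|\le\varepsilon\le\kappa^2/2$ on the path, then
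\[
r_\xi=2r+r^2+\varepsilon_1+\varepsilon_2r
\]
has exactly one solution with $|r|\le\kappa/2$. It satisfies $|r|\le2\varepsilon/\kappa$, and is holomorphic in any parameters on which the data depend holomorphically.}

\medskip\noindent{\it Proof.} Bounded solutions are the fixed points of
\[
r\mapsto-\int_\xi^\infty e^{2(\xi-\eta)}(r^2+\varepsilon_1+\varepsilon_2r)\,d\eta .
\]
The integral operator has norm at most $1/(2\kappa)$. So the map preserves the ball $\sup|r|\le\kappa/2$, contracts it by a factor $3/4$, and sends $0$ to a function bounded by $\varepsilon/(2\kappa)$. $\Box$

\medskip
Two substitutions lead to this equation. For $\phi_{xx}+q\phi=\mu^2\phi$ we take
\begin{equation}
\sigma=-\mu(1+r),\qquad \xi=\mu x,\qquad \varepsilon_1=q/\mu^2,\qquad\varepsilon_2=0.
\label{suba}
\end{equation}
Suppose that $q\to0$ in an open sector. Along each ray with direction inside the sector and $\Re(\mu\,dx)\ge\kappa|\mu\,dx|$ we obtain a recessive solution, holomorphic in $\mu$. If $\sup|q/\mu^2|\le\kappa^2/2$ on the ray, then
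\begin{equation}
|\sigma+\mu|\le\frac{2\sup|q|}{\kappa|\mu|}
\label{est}
\end{equation}
there. Treating the initial point as a parameter, we see that $r$ is small on a subsector filled by parallel rays. Hence the recessive solution does not change when the ray is moved or turned continuously through rays of this kind.

The second substitution, made in the first equation of (\ref{ric}), is
\begin{equation}
s=-\rho(1+r),\quad \rho^2=1+Ep^2,\quad d\xi=\frac{\rho\,dx}p,\quad
\varepsilon_1=\varepsilon_2=-\frac{Ep^2p_x}{\rho^3}.
\label{subb}
\end{equation}
The corresponding eigenfunction is $\phi=\sqrt p\,\exp(-\int(1+r)\,d\xi)$. It is recessive whenever $|\xi|$ grows at least linearly in $|x|$.

\section{Solutions of ACH from KdV}

We first recall the facts about KdV that we use, with the conventions of \cite{hone}. The Gelfand-Dikii polynomials $P_0=1$, $P_1=q/2,\dots$ are defined by requiring that $F=\sum_{j\ge0}P_j[q]\mu^{-2j-1}$ satisfy $I[F]=1$, with $E-U$ replaced by $\mu^2-q$. They are conserved densities of the hierarchy, and
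\begin{equation}
q_{t_{2j-1}}=2P_{j,x},\qquad P_j=(\log\tau)_{t_1t_{2j-1}}\qquad(j\ge1).
\label{kdv}
\end{equation}
Thus (\ref{hone}) means that
\begin{equation}
q=U+1/h^2,\qquad p=\sum_{j\ge0}P_j[q]\,h^{2j+1},\qquad q_t=-2p_x .
\label{series}
\end{equation}
Already for solitons, the series must in general be summed by analytic continuation in $h$.

Call $q$ a {\it Segal-Wilson potential} if, near some point, $\phi_{xx}+q\phi=\mu^2\phi$ has a solution for which $e^{-\mu x}\phi$ is holomorphic and equal to 1 at $\mu=\infty$. By \cite[\S5]{sw}, after a rescaling which we undo, such a $q$ is the initial value of a solution of (\ref{kdv}) whose tau-function is entire in any finite set of the times. Moreover $q$ and all its eigenfunctions are meromorphic in the $x$-plane.

Put $\nu=\mu^2$. The potential is {\it finite-gap} if $\Pi_{xxx}+4(q-\nu)\Pi_x+2q_x\Pi=0$ has a solution $\Pi(\nu)$ which is a monic polynomial in $\nu$. We take $\Pi$ of least degree $g$. The leading coefficient of any polynomial solution is independent of $x$, so by division every polynomial solution is a multiple of $\Pi$. The spectral polynomial $Q(\nu)=I[\Pi]$ is monic of degree $2g+1$, and may have multiple roots. Finite-gap potentials are Segal-Wilson potentials, and the KdV flows preserve $Q$ and any periods of $q$ \cite{gh,sw}.

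On such backgrounds (\ref{hone}) has the following finite version. It is a convenient way of writing the finite-gap solutions (compare \cite{chen,qf}); the new results are the converses which follow it.

\medskip\noindent{\bf Proposition.} {\it Let $q$ be finite-gap, with tau-function $\tau$, and let $Q(c)\neq0$. Define
\[
\sqrt{Q(\nu)/\nu}=\sum_{i\ge0}a_i\nu^{g-i}\quad(a_0=1),\qquad
b_j=\frac1{\sqrt{Q(c)}}\sum_{i=0}^{g-j}a_ic^{g-j-i},
\]
so that $b_j=0$ for $j>g$. Then a solution of ACH with $U=q-c$ is given by}
\begin{equation}
p=b_0-(\log\tau)_{xt},\qquad t_1=\tilde t_1+x-b_1t,\qquad t_{2j-1}=\tilde t_{2j-1}-b_jt\quad(j\ge2).
\label{fg}
\end{equation}

Indeed, $\Pi=\sqrt{Q/\nu}\,\sum P_j\nu^{-j}$, since the two sides have the same leading term and the same value of $I$. Taking polynomial parts gives
\begin{equation}
p=\sum_{j=0}^gb_jP_j=\Pi(c)/\sqrt{Q(c)} .
\label{pPi}
\end{equation}
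Hence $I[p]=1$ at $\nu=c$, which says that $U=q-c$, and $U_t=-2p_x$ follows from (\ref{kdv}). For the Adler-Moser potentials $Q=\nu^{2g+1}$, and $c=1/h^2$ gives $b_j=h^{2j+1}$ for $j\le g$, in agreement with (\ref{hone}).

Our first converse assumes only that the background is constant in two opposite complex directions.

\medskip\noindent{\bf Theorem 1.} {\it Let $h\ne0$, $\delta>0$ and
\[
\Omega=\{x:\ |\Re(x/h)|<\delta(1+|\Im(x/h)|)\}.
\]
Let $p$ be a solution of ACH which is holomorphic and non-zero on $\Omega\times D$, and tends to $h$ as $x\to\infty$ in $\Omega$, uniformly in $t$. Then for each $t$ the function $q=U+1/h^2$ is a Segal-Wilson potential, and (\ref{series}) holds in the following sense. For $x$ near $0$ the series $\sum P_j[q]\mu^{-2j-1}$ converges for large $\mu$, continues meromorphically to all $\mu\neq0$, and equals $p$ at $\mu=1/h$.}

\medskip\noindent{\it Proof.} Put $\mu^2=E+1/h^2$. By Cauchy's estimates, $q\to0$ in any narrower region of the same shape. Consider rays which start near $0$ and make an angle less than a small $\eta$ with the direction $ih$. By (\ref{suba}) they define a recessive solution, whose logarithmic derivative $\sigma_1$ is meromorphic in $\mu$ in the sector $S=\{|\arg(ih\mu)|<\pi/2+\eta\}$. The direction $-ih$ similarly gives $\sigma_2$ in $-S$.

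The two sectors cover $\mathbb C\setminus\{0\}$. Their intersection has two components, containing $1/h$ and $-1/h$ respectively. At $\mu=\pm1/h$ we have $E=0$, and both recessive solutions are proportional to $\sqrt p\,e^{\mp X}$. The corresponding functions $s$ are therefore holomorphic at $E=0$, and by Lemma 1 both have the Taylor series $s^\mp$. So $\sigma_1=\sigma_2$ on both components, and together they form one meromorphic function $\sigma(x,\mu)$ of $\mu\ne0$.

Since $q$ is bounded on our rays, (\ref{est}) gives $\sigma=-\mu+O(1/\mu)$ as $\mu\to\infty$, uniformly in direction. Thus $\sigma+\mu$ is holomorphic and zero at infinity, and the eigenfunction $\exp\int_0^x\sigma(y,-\mu)\,dy$ shows that $q$ is a Segal-Wilson potential. Finally, the function
\[
F=\frac2{\sigma(x,-\mu)-\sigma(x,\mu)}
\]
satisfies $I[F]=1$ and $F\sim1/\mu$, so its expansion at infinity is $\sum P_j\mu^{-2j-1}$. Since $\sigma(x,\pm1/h)=(\frac12p_x\mp1)/p$, its value at $\mu=1/h$ is $p$. $\Box$

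\medskip
Decay along the line $h\mathbb R$ would not be enough. Up to a linear change of variables, ACH is the $H_\kappa$ flow of Killip and Vi\c san \cite{kv}, which can be solved on the real line for any small real Schwartz initial potential.

The second converse needs no background at all.

\medskip\noindent{\bf Theorem 2.} {\it Let $\Sigma$ be a torus $\mathbb C/\Lambda$ with coordinate $x$, or the Riemann sphere with coordinate $e^{\omega x}$. Every solution of ACH which is meromorphic on $\Sigma\times D$ has the form (\ref{fg}).}

\medskip\noindent{\it Proof.} For KdV and KP, one can bound the poles of the higher flows and deduce a linear relation among them \cite{amm,ks}. Fixed poles prevent this here, so we apply the idea to the coefficients $F_k$ of (\ref{neg}) instead.

Shrink $D$ so that the zeros and poles of $p$ at finite $x$ lie on disjoint graphs $x=a(t)$, with constant multiplicities. We may assume that each graph is either fixed ($\dot a\equiv0$) or moving ($\dot a$ nowhere zero). On the sphere we also arrange that $p$ has constant orders at $e^{\omega x}=0,\infty$. Away from these places all $F_k$ are holomorphic.

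On a fixed graph $p_t/p$ is holomorphic. So is $f$, by its definition if $p$ has a zero, and by $f_x=p_t/p^2$ if $p$ has a pole. Hence every $F_k/p$ is holomorphic there. At $e^{\omega x}=0,\infty$ a pole of $p$ would make $U$ regular and $p_x$ singular, contrary to (\ref{achU}). So $p$, $p_t/p$, $f$ and every $F_k$ are holomorphic at these two points.

On a moving graph put $y=x-a(t)$. If $U$ has a pole of order $n\ge1$, then so has $p$, because $U_t=-2p_x$. The formula for $U$ then gives $U\sim-\frac14n(n+2)y^{-2}$, so $n=2$. In all cases, therefore, $U=U_0y^{-2}+O(y^{-1})$ with $U_0=0$ or $-2$, and
\[
Jy^l=(l-1)(l^2-2l+4U_0)\,y^{l-3}+\dots
\]
The coefficient is non-zero for $l<-2$. It follows inductively from (\ref{neg}) that each $F_k$ has at most a double pole.

Since $\Sigma$ is compact, the $F_k$ span a finite-dimensional space over the field of meromorphic functions of $t$. Take a relation $\sum_{k=0}^nc_k(t)F_k=0$ with $c_n=1$. The series $(c_n+c_{n-1}E+\dots+c_0E^n)\hat F$ has no term in $E^n$. Hence the sum $H$ of its terms of lower degree is a polynomial solution of $JH=4EH_x$, with $H(0)=p$. In particular $U$ is finite-gap for generic $t$.

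Let $\Pi(E)$ be the monic polynomial solution of least degree with coefficients meromorphic on $\Sigma\times D$. Since it divides $H$, we have $\Pi(0)=\pi_0(t)p$ with $\pi_0\not\equiv0$. Therefore
\[
\Pi_t-E^{-1}(p\Pi_x-p_x\Pi)
\]
is a polynomial of lower degree than $\Pi$. By the compatibility of (\ref{sq}) it is again a solution of $JF=4EF_x$, so it vanishes. Thus $Q=I[\Pi]$ does not depend on $t$, and $Q(0)=\pi_0^2\neq0$.

This proves (\ref{pPi}) with $q=U$, $c=0$ and constant $b_j$. The ACH equation now reads $U_t=-2\sum b_jP_j[U]_x$. An analytic solution of this evolution equation is determined by its initial value, so $U$ moves along the KdV flows as in (\ref{fg}). $\Box$

\section{Exact solutions}

\subsection{Algebraic and rational solutions}

\noindent{\bf Theorem 3.} {\it Suppose that for $|x|>R$ and $t\in D$ a solution of ACH is the sum of a locally uniformly convergent series
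\[
p=\sum_{n\ge n_0}p_n(t)\,x^{-n/m},
\]
where $m\geq1$ and $n_0$ are integers and the $p_n$ are holomorphic. Then one of the following holds.

(i) $p$ is given by (\ref{hone}), where $h\neq0$ and $\tau$ is an Adler-Moser polynomial (possibly $\tau=1$).

(ii) After translations of $x$ and $t$, $p=(2t)^{-1/2}w_\beta((2t)^{1/2}x)$ for some $\beta\in4\mathbb Z$.

In particular, these are the only solutions which are algebraic in $x$.}

\medskip
Here algebraic means that $p$ is a root of a polynomial in $p$ and $x$ with coefficients holomorphic in $t$. On a smaller disc, each branch of such a function has an expansion of the required kind.

For the proof, shrink $D$ and enlarge $R$ so that $p\neq0$ and $p\sim p_*(t)x^\alpha$, with $p_*$ nowhere zero. We treat $\alpha\le0$ now and $\alpha>0$ in the next subsection.

{\it The case $\alpha=0$.} Letting $x\to\infty$ in (\ref{achU}) shows that $p_*$ is a constant $h$. A translate of $\Omega$ lies in $|x|>R$, so Theorem 1 applies. Hence $q=U+1/h^2$ is meromorphic in the plane. It tends to zero at infinity, so it is rational. A rational potential which vanishes at infinity and has only meromorphic eigenfunctions is an Adler-Moser potential, with $Q=\nu^{2g+1}$ and $x^2q\to-g(g+1)$ \cite{dg,guw}. The last limit shows that $g$ is independent of $t$. Since $P_j[q]=0$ for $j>g$, (\ref{series}) is a finite combination of KdV flows, and (i) follows.

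{\it The case $\alpha<0$ is impossible.} We first show that $\hat F$ is entire in $E$ at $t=t_0$. Fix $M>0$ and let $X=\int dx/p(x,t_0)$, which is asymptotic to a multiple of $x^{1-\alpha}$. For large $L$ the line $\Im X=L$ corresponds to a path going to infinity at both ends, on which $Ep^2$ and $Ep^2p_x$ are uniformly small for $|E|<M$. For $t$ near $t_0$, apply (\ref{subb}) with $\rho$ near $1$ in one direction along this path, and with $\rho$ near $-1$ in the other. We obtain two solutions of (\ref{ric}), holomorphic for $|E|<M$, and close to $-1$ and $1$ respectively on the path. By Lemma 1 their Taylor series are $s^-$ and $s^+$. So $\hat F$, $\hat F_x$ and $\hat F_{xx}$ converge on the path for $|E|<M$. The linear equation $JF=4EF_x$ extends this convergence, locally uniformly, to all $|x|>R$. Since $M$ was arbitrary, $\hat F$ is entire.

On the other hand, $p\partial_x$ lowers degrees in $x$. The first equation in (\ref{ric}) therefore gives, by induction, $s_k^\pm\sim\pm\binom{1/2}kp^{2k}$ as $x\to\infty$. Hence $F_k/p^{2k+1}$ is holomorphic in $x^{-1/m}$, with value $\binom{-1/2}k$ at infinity. By the maximum principle, on any fixed circle $|x|=R_1>R$ traversed $m$ times,
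\[
\max|F_k|\ \ge\ \Big|\binom{-1/2}k\Big|\,\min|p|^{2k+1}\ \ge\ \frac{\min|p|^{2k+1}}{2k+1}.
\]
This is incompatible with $\hat F$ being entire.

\subsection{Solutions in terms of PIII}

Now let $\alpha>0$. Both $U$ and $U_t$ are $O(|x|^{-2}+|x|^{-2\alpha})$, while $p_x$ has exact order $x^{\alpha-1}$. So (\ref{achU}) gives $\alpha\le1/3$.

Put $E=\mu^2$, and let $x$ and $\mu$ vary on the Riemann surface of the logarithm. Let $\sigma(\mu)$ and $s(\mu)$ belong to the solution recessive along the ray $\arg x=-\arg\mu$. They are meromorphic in $\mu$. If $0\le\pm\arg(\mu x)\le9\pi/8$, the ray from $x$ with $\arg(\mu\,dx)=\pm\pi/4$ stays at distance at least $|x|/3$ from the origin. Hence (\ref{est}) gives, for a suitable constant $C$,
\begin{equation}
|\sigma(\mu)+\mu|\le\tfrac12|\mu|\quad\text{for}\quad
|\arg(\mu x)|\le\tfrac{9\pi}8,\quad |x|\ge R_\mu:=C(1+|\mu|^{-1/\alpha}).
\label{wide}
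\end{equation}
The regions for $\mu$ and $e^{i\pi}\mu$ overlap, so $s(e^{i\pi}\mu)\neq s(\mu)$ for every $\mu$. The rest of the proof has four steps.

\medskip
{\it Step 1: $\alpha=1/3$ and $s(e^{3\pi i}\mu)=s(\mu)$.} Let $\theta=\arg\mu$ and $\gamma=2/(1-\alpha)$, so that $2<\gamma\le3$. The zeros of $\cos((1-\alpha)\theta+\arg p_*(t_0))$ divide the $\theta$-axis into consecutive open intervals $\Theta_j$ of length $\pi\gamma/2$. We claim that, with a suitable numbering,
\begin{equation}
s(\mu)\to(-1)^j\quad\text{as }\mu\to0,
\label{lim}
\end{equation}
uniformly for $\theta$ in a compact part of $\Theta_j$ and $t$ close enough to $t_0$.

On the ray $x=ye^{-i\theta}$, $y\ge R_1$, put $v=e^{-i\theta}/p$. For large $R_1$ the sign of $\Re v$ is that of the cosine above, and $v^2$ stays in a closed sector which omits the negative real axis. In (\ref{subb}) we take the principal root in
\[
d\xi=(|\mu|^2+v^2)^{1/2}dy,\qquad \rho=(|\mu|^2+v^2)^{1/2}/v .
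\]
Then $\Re d\xi\ge\kappa|d\xi|$ with $\kappa$ independent of $\mu$, and $|\rho|^2$ is comparable to $1+|Ep^2|$. Consequently
\[
\varepsilon_1=O\big(|p_x|\min(1,|Ep^2|)\big).
\]
As $\mu\to0$ this tends to zero uniformly on the ray, because $p_x\to0$ at infinity. So Lemma 3 produces the recessive solution, with $r\to0$. At $y=R_1$ we have $\rho\to\operatorname{sign}\Re v$, which proves (\ref{lim}) there. Continuous dependence on $E$ in the first equation of (\ref{ric}) carries it to any fixed $x$.

Call an integer $n$ a period if $s(e^{in\pi}\mu)\equiv s(\mu)$. The periods form a group which does not contain 1. The intervals $\Theta_0$ and $\Theta_{2j}-n\pi$ overlap in a length greater than $\pi/2$ when
\begin{equation}
|n-j\gamma|<\tfrac12(\gamma-1).
\label{per}
\end{equation}
In the $E$-plane the overlap is then a sector of opening greater than $\pi$. So by (\ref{lim}), Lemma 2 and analytic continuation, (\ref{per}) implies that $n$ is a period.

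If $\gamma<3$, then (\ref{per}) holds for $n=2$, $j=1$. It also holds for $n=2j+1$, if $j$ is chosen with $\frac12\le j(\gamma-2)\le\frac32$. This would make 1 a period. Hence $\gamma=3$, and (\ref{per}) with $j=1$ shows that 3 is a period.

\medskip
{\it Step 2: a differential equation in $E$.} We now argue as in the theory of isomonodromic deformations \cite{fn}. The functions $\sigma_k=\sigma(e^{ik\pi}\mu)$, $k\in\mathbb Z/3$, are pairwise distinct. The corresponding eigenfunctions are fixed, up to a common sign, by
\begin{equation}
\phi_0+\phi_1+\phi_2=0,\qquad \phi_k\phi_{k+1}(\sigma_{k+1}-\sigma_k)=1
\label{norm}
\end{equation}
(the first condition makes the three Wronskians equal). Define
\begin{equation}
A=\phi_0\,\partial_E\phi_1-\phi_1\,\partial_E\phi_0
=\frac{\partial_E\log(\phi_l/\phi_k)}{\sigma_l-\sigma_k}\qquad(k\neq l).
\label{A}
\end{equation}
The change $\mu\to e^{i\pi}\mu$ permutes the $\phi_k$ cyclically, up to sign. So $A$ is single-valued and holomorphic for $E\neq0$.

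To estimate $A$, keep $\arg\mu$ bounded and put
\[
K=|\mu|+|\mu|^{-3},\qquad N_k=\log(|\phi_k|+|\phi_{k,x}|).
\]
At the point with $|x|=R_\mu$ and $\arg(e^{ik\pi}\mu x)=-\pi/2$, the estimate (\ref{wide}) applies to both $\sigma_k$ and $\sigma_{k+1}$. There (\ref{norm}) gives $N_k+N_{k+1}=O(K)$. Since $U$ is bounded, Gronwall's inequality shows that each $N_k$ changes by $O((1+|\mu|)R_\mu)=O(K)$ along a path of length $O(R_\mu)$. So at a fixed large $x>0$ all three sums $N_0+N_1$, $N_1+N_2$, $N_2+N_0$ are $O(K)$, and therefore each $N_k$ is $O(K)$.

In a sector where $\sigma_k$ and $\sigma_l$ are $O(1+|\mu|)$, it follows that $\log|\phi_l/\phi_k|$ is a harmonic function of $\mu$ of size $O(K)$. By the gradient estimate for harmonic functions, the numerator in (\ref{A}) is $O(K/|E|)$ in any smaller sector.

For $\mu\to\infty$ take $(k,l)=(0,1)$. Then (\ref{wide}) applies to both in $-9\pi/8\le\theta\le\pi/8$, and gives $|\sigma_1-\sigma_0|\ge|\mu|$. The smaller sector $-\pi\le\theta\le0$ covers all directions of $E$, so $A=O(|E|^{-1})$.

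For $\mu\to0$, note that the intervals $\Theta_j$ now have length $3\pi/2$. Given any $\theta$, we can thus choose $k,l$ with $\theta+k\pi\in\Theta_0$ and $\theta+l\pi\in\Theta_1$. By (\ref{lim}), in a sector about this direction $\sigma_k$ and $\sigma_l$ are bounded and $\sigma_k-\sigma_l\to2/p$. Finitely many such sectors cover all directions, so $A=O(|E|^{-5/2})$.

By Liouville's theorem, and analytic continuation in $x$,
\begin{equation}
A=A_1(x,t)E^{-1}+A_2(x,t)E^{-2}.
\label{Aform}
\end{equation}

\medskip
{\it Step 3: $p$ is a similarity solution.} Each $\phi_k$ satisfies the second equation in (\ref{lax}) up to a multiple of itself. The three multipliers are equal, because $\sum\phi_k=0$. So $\chi=\phi_1/\phi_0$ satisfies $E\chi_t=p\chi_x$. It also satisfies $\chi_E=A\chi_x$, and its Schwarzian derivative in $x$ is $2(U-E)$. The compatibility of these three equations gives
\[
JA-4EA_x=-2,\qquad EA_t=pA_x-p_xA-p/E .
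\]
Substituting (\ref{Aform}), we find $A_{1,x}=\frac12$, $A_{1,t}=0$ and $pA_{2,x}=p_xA_2$. After translating $x$ we may therefore write $A_1=x/2$ and $A_2=-B(t)p$. With $Z=2B\partial_t-x\partial_x$, the terms in $E^{-1}$ become
\[
ZU=2U,\qquad Zp=(1-2\dot B)p .
\]
The second equation implies that $V=-\frac12(\log p)_{xx}-\frac14(\log p)_x^2$ satisfies $ZV=2V$. Since $V-U=p^{-2}$, we get $Zp=-p$ and $\dot B=1$. After translating $t$ we have $B=t$, so $p=(2t)^{-1/2}w(z)$ with $z=(2t)^{1/2}x$. One integration of (\ref{ach}) then gives the ODE (\ref{piii}) for some constant $\beta$.

\medskip
{\it Step 4: $\beta\in4\mathbb Z$.} Write the ODE as
\[
2w^3+\beta w-4z=w^2(zw'/w)' .
\]
It shows that $w\sim\zeta$ for a branch of $\zeta=(2z)^{1/3}$. Changing $w$ at order $z^\lambda$, $\lambda<1/3$, changes the left side at order $z^{\lambda+2/3}$ and the right side only by $O(z^{\lambda-2/3})$. So the Puiseux series of $w$ is unique, and solving recursively gives a series in odd powers of $\zeta$,
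\[
w=\zeta-\frac\beta6\,\zeta^{-1}+\dots
\]
Thus $U$ is unchanged by $x\to e^{3\pi i}x$, and this substitution acts linearly on the solutions of the Schr\"odinger equation. By Step 1 it takes each of $\phi_0,\phi_1,\phi_2$ to a multiple of itself. It therefore acts as a scalar for $E\neq0$, and by continuity for $E=0$ as well. So it fixes the ratio $e^{2X}$ of the solutions $\sqrt p\,e^{\pm X}$. But
\[
X=\int\frac{dz}w=\frac\beta4\log\zeta+(\text{an even function of }\zeta),
\]
so $e^{i\pi\beta/2}=1$. Hence $\beta\in4\mathbb Z$, and the uniqueness of the series gives $w=w_\beta$. This completes the proof of Theorem 3. $\Box$

\subsection{Elliptic solutions}

Hone \cite[\S4.2]{hone} suggested that a sum of Weierstrass functions, weighted by the velocities of their poles, should solve ACH when the poles follow a constrained Calogero-Moser motion. Theorem 2 gives this together with its converse.

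\medskip\noindent{\bf Corollary.} {\it Every non-constant solution which is meromorphic on $\mathbb C/\Lambda\times D$ has, for generic $t$, the form
\begin{equation}
p=k-\sum_{j=1}^N\dot x_j\,\wp(x-x_j),\qquad U=-c-2\sum_{j=1}^N\wp(x-x_j),
\label{ell}
\end{equation}
where $k,c$ are constants, the $x_j(t)$ are distinct modulo $\Lambda$, all $\dot x_j\neq0$, and
\begin{equation}
\sum_{l\neq j}\wp'(x_j-x_l)=0,\qquad
c\,\dot x_j+\sum_{l\neq j}(2\dot x_j+\dot x_l)\,\wp(x_j-x_l)=k .
\label{cm}
\end{equation}
Conversely, let distinct points $x_j$ satisfy the first equations in (\ref{cm}). Then $q=-2\sum\wp(x-x_j)$ is finite-gap, and an elliptic solution with $U(x,0)=q-c$ exists if and only if $Q(c)\neq0$. It is given by (\ref{fg}), and is unique up to $p(x,t)\to-p(x,-t)$.}

\medskip\noindent{\it Proof.} By Theorem 2, $U$ differs by a constant from $2(\log\tau)_{xx}$, with $\tau$ entire. So its poles are double, with no residue.

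Suppose that one of them is fixed, at $x=a$. Then $U_t$, and hence $p$, is regular at $a$. The formula for $U$ forces $p$ to have a simple zero there. The polynomial $\Pi$ from the proof of Theorem 2 has a pole at $a$, because its second coefficient is $U/2$ plus a constant. If its leading Laurent term is $G(t,E)(x-a)^{-n}$, then (\ref{sq}) gives
\[
EG_t=-(n+1)\,p_x(a,t)\,G .
\]
Comparing the lowest powers of $E$ shows that this is impossible.

So all poles move, and by the proof of Theorem 2 their principal parts are $-2(x-x_j)^{-2}$. This gives the formula for $U$, with $c$ possibly depending on $t$. Integrating $p_x=-U_t/2$ and using the periodicity of $p$, we obtain $\dot c=0$ and the formula for $p$. By (\ref{pPi}) both periods of $p\,dx$ are conserved, so Legendre's relation shows that $k$ is constant.

With $y=x-x_j$, write $U=-2y^{-2}+u_0+u_1y+\dots$ and $p=-\dot x_jy^{-2}+v_0+\dots$. Then
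\[
0=Jp=8(\dot x_ju_0+v_0)\,y^{-3}+6\dot x_ju_1\,y^{-2}+\dots,
\]
and these two coefficients give (\ref{cm}).

For the converse, the first equations in (\ref{cm}) imply that $q$ is finite-gap by \cite[Theorem 1.1]{guw}. If $Q(c)\ne0$, the Proposition gives a solution, which is elliptic because the KdV flows preserve periods. By Theorem 2 every elliptic solution arises in this way, and the only freedom is the sign of $\sqrt{Q(c)}$. $\Box$

\medskip
The first equations in (\ref{cm}) define the equilibrium locus of the elliptic Calogero-Moser system \cite{amm}. Each KdV time moves the poles by one of the commuting Hamiltonian flows of that system \cite{krich,pz}. By (\ref{fg}), the ACH motion is a constant linear combination of these flows, restricted to the locus.

For example, $q=-6\wp(x)$ has $Q(\nu)=(\nu^2-3g_2)(\nu^3-\frac94g_2\nu+\frac{27}4g_3)$. Under the ACH flow its pole splits into three, which move according to
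\[
\dot x_j=\frac1{\sqrt{Q(c)}}\Big(c-3\sum_{l\neq j}\wp(x_j-x_l)\Big).
\]

\section{Conclusions}

The rational and algebraic PIII solutions of \cite{hone} are the only solutions of the ACH equation with a convergent Puiseux expansion at infinity, and the finite-gap formula (\ref{fg}) contains every elliptic or trigonometric solution. We have also found an asymptotic condition under which a solution on a constant background must come from the KdV hierarchy. That condition is sufficient but not necessary, since the poles of a real soliton lie along the direction $ih$. It would be interesting to extend Theorem 1 to allow such poles, and to apply Lemma 2 to the Degasperis-Procesi equation, which has its own algebraic similarity solutions \cite{bh}.

\end{document}
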